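\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{intromin}{Theorem~\ref{thm:minimal}}
\newtheorem*{introclosed}{Corollary~\ref{cor:closed}}
\newtheorem*{introkkkl}{Theorem~\ref{thm:kkkl}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Minimal band moves for singular surfaces]{A minimal set of band moves for singular surfaces in compact 4--manifolds}
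\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a complete set of moves for band diagrams of surfaces with arbitrary isolated cone singularities in any compact smooth 4--manifold, which may be non-orientable and may have boundary. The singular points need no moves of their own. If the handle decomposition has a 2--handle, five moves suffice, because the band swim follows from the two 2--handle moves. Otherwise four moves suffice. For every nonempty surface, each of these moves is needed.

This extends and sharpens the theorem of Hughes, Kim and Miller on immersed surfaces in closed orientable 4--manifolds. As an application we answer a question of Kamada, Kawauchi, Kim and Lee on marked graph diagrams of immersed surface-links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface in a 4--manifold can be drawn in one level set of a Morse function, as a link with bands attached. The bands are the saddles, the link is closed off below by the minima, and the link obtained by band surgery is closed off above by the maxima. To compute with such pictures one needs to know which moves relate two pictures of the same surface.

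For embedded surfaces in $S^4$, Swenton \cite{Sw} and Kearton--Kurlin \cite{KK} proved a conjecture of Yoshikawa \cite{Yo} by showing that four moves suffice: the cup, the cap, the band slide and the band swim. Hughes, Kim and Miller \cite{HKM20} treated closed orientable 4--manifolds by adding the 2--handle slide and the 2--handle swim. In \cite{HKM25} they allowed transverse double points, drawn as marked vertices, at the cost of three more moves. Their list thus has nine moves besides isotopy in the level set. Jab\l onowski showed that in $\R^4$ the four embedded moves are independent \cite{J20} and that exactly one of the three vertex moves is redundant \cite{J22}. In related work, Miller and Naylor \cite{MN} extended bridge position for embedded surfaces to non-orientable manifolds, and Beliakova, De Renzi and Faes \cite{BDF} gave band moves for ribbon surfaces in 2--handlebodies under a restricted notion of isotopy.

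In this paper we enlarge the classes of manifolds and surfaces, shorten the list of moves, and show that it cannot be shortened further. Let $X$ be any compact connected smooth 4--manifold, with a self-indexing Morse function $h$. A \emph{singular surface} in $X$ may have boundary, and may have finitely many points at which it is the cone on a link. A transverse double point is the cone on a Hopf link. We treat each singular point as a minimum, so that its link appears as a split piece of the link in the diagram. Put
\[
\M(h)=\begin{cases}
\{\text{cup, cap, band slide, 2--handle slide, 2--handle swim}\},\\
\{\text{cup, cap, band slide, band swim}\},
\end{cases}
\]
taking the first list if $h$ has a critical point of index 2 and the second if it does not.

\begin{intromain}
Every singular surface in $X$ is described by a band diagram. Two band diagrams describe surfaces that are isotopic rel boundary if and only if they are related by isotopy and the moves in $\M(h)$.
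\end{intromain}

\begin{intromin}
Let $\Sigma$ be a nonempty singular surface in $X$, and delete one member of $\M(h)$ from the six moves of \cite{HKM20}. Under isotopy and the remaining five moves, the band diagrams of $\Sigma$ fall into infinitely many classes.
\end{intromin}

As far as we know, the redundancy of the band swim is new even for embedded surfaces in closed orientable manifolds. It also shortens the list of \cite{HKM25} for the diagrams used there (Remark~\ref{rem:hkm}).

In general a band diagram records how its link is closed off below. This cannot be avoided when the surface has boundary, since the surface can be twisted in a collar of $\partial X$. In closed manifolds the record can usually be dropped. Let $\Lambda$ be the attaching link of the 2--handles, in the level $M$ below them, and let $M'$ be the level above them.

\begin{introclosed}
Let $X$ be closed, orientable or not. Isotopy classes of self-transverse immersed surfaces in $X$ correspond bijectively to banded links $(L,B)$ in $M\setminus\Lambda$ such that $L$ is a split union of unknots and Hopf links in $M$ and $L_B$ is an unlink in $M'$, modulo isotopy and $\M(h)$. Allowing arbitrary nonsplit links in place of Hopf links gives the singular surfaces whose singular points have nontrivial nonsplit links.
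\end{introclosed}

Recording a double point by a Hopf link is an idea of Kamada--Kawamura \cite{KaKa} and of Kamada, Kawauchi, Kim and Lee \cite{KKKL}, who proved that such presentations exist in $\R^4$. It also underlies the $\star$ move of \cite{HKM25}. Cones on general links are used in the singular bridge trisections of Lambert-Cole and Meier \cite{LM}. The diagrams of \cite{KKKL}, called H--admissible, may have Hopf links both below and above. That paper adds three moves $\Omega_9,\Omega_9',\Omega_{10}$ to Yoshikawa's and ends by asking whether the resulting set is complete. A complete set of planar moves for a different kind of diagram is given in \cite{J22}. We show that the answer to the original question is yes.

\begin{introkkkl}
Two H--admissible marked graph diagrams present isotopic immersed surface-links if and only if they are related by Yoshikawa moves and $\Omega_{10}$.
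\end{introkkkl}

Our proof of Theorem~\ref{thm:main} does not use the earlier uniqueness theorems, but it borrows from their methods. We build a diagram one critical level at a time, as in \cite{KK}, and follow it through a generic isotopy, as in \cite{KK,HKM20,HKM25}. The difference is that we sweep from both ends of $X$ towards the 2--handles. Each half of the argument then meets only handles of index 0 and 1, and a singular point behaves exactly like an extremum.

\subsection*{Organization}
\begin{itemize}
\item[$\circ$] {\bf Section~\ref{sec:diagrams}} defines singular surfaces, band diagrams and the six band moves.
\item[$\circ$] {\bf Section~\ref{sec:unique}} proves that diagrams exist and are unique up to these six moves.
\item[$\circ$] {\bf Section~\ref{sec:minimal}} removes the band swim and proves Theorems~\ref{thm:main} and~\ref{thm:minimal}.
\item[$\circ$] {\bf Section~\ref{sec:applications}} treats closed manifolds and the question from \cite{KKKL}.
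\end{itemize}

\section{Band diagrams of singular surfaces}\label{sec:diagrams}

We work in the smooth category and round corners without comment. Isotopies of surfaces in $X$ are ambient and fix $\partial X$. Nothing is assumed to be orientable. A link in $S^3$ is \emph{nonsplit} if its complement is irreducible, so every knot is nonsplit.

\subsection{Singular surfaces}

\begin{definition}
A \emph{singular surface} $\Sigma$ in $X$ consists of disjoint closed 4--balls $Q_1,\dots,Q_n$ in the interior of $X$, where $n\ge0$, and a compact surface $\Sigma^\circ$ neatly embedded in $X\setminus\bigcup\operatorname{int}Q_i$ that meets each $\partial Q_i$ in a nonempty link $K_i$. An isotopy of singular surfaces carries both $\Sigma^\circ$ and the balls.
\end{definition}

We picture $\Sigma$ as $\Sigma^\circ$ together with the cone on $K_i$ in each $Q_i$, and call $K_i$ the \emph{link} of a singular point. The next two lemmas, which are folklore, show that immersed surfaces are a special case.

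\begin{lemma}\label{lem:collar}
Let $F$ be an immersed or singular surface in a 4--dimensional 1--handlebody $Z$, and let $g$ be a diffeomorphism of $Z$ that is the identity on $\partial Z$. Then $g(F)$ is isotopic to $F$ rel boundary.
\end{lemma}

\begin{proof}
Isotope $g$ rel boundary to be the identity on a collar. By general position $F$ can be moved off a 1--dimensional spine of $Z$, and hence into that collar, where $g$ fixes it.
\end{proof}

A \emph{standard filling} of an unknot or Hopf link in the boundary of a 4--ball $Q$ is a surface $P$ bounded by it such that $(Q,P)$ is diffeomorphic to the unit ball of $\mathbb{C}^2$ with one or both coordinate axes.

\begin{lemma}\label{lem:filling}
Standard fillings are unique up to isotopy rel boundary. Hence isotopy classes of self-transverse immersed surfaces correspond bijectively to isotopy classes of singular surfaces all of whose links are Hopf links.
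\end{lemma}

\begin{proof}
Two fillings of $K$ are related by a diffeomorphism of $Q$ preserving $K$. It is standard that a diffeomorphism of $S^3$ preserving the round unknot or Hopf link is isotopic, through such diffeomorphisms, to an isometry. The isometry extends linearly and preserves the axes. We may therefore take our diffeomorphism to be the identity on $\partial Q$ and apply Lemma~\ref{lem:collar}. The second assertion follows because small standard balls around the double points are unique up to isotopy.
\end{proof}

A \emph{lid} for $Q_i$ is a 3--ball in $\partial Q_i$ containing $K_i$ in its interior. Since $\partial Q_i\setminus K_i$ is connected, the lid is unique up to isotopy fixing $\Sigma^\circ$. Conversely, $Q_i$ is isotopic to a thin collar on its lid, taken on the side away from $\Sigma^\circ$. So we may specify a singular surface by $\Sigma^\circ$ and its lids, and we do this from now on.

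\subsection{Banded links describing surfaces}

Fix a Morse function $h\colon X\to[-1,4]$ with $h^{-1}(-1)=\partial X$, whose critical points of index $k$ lie at height $k$, and fix a gradient-like vector field. Put
\[
X_-=h^{-1}[-1,3/2],\quad M=h^{-1}(3/2),\quad M'=h^{-1}(5/2),\quad X_+=h^{-1}[5/2,4].
\]
Let $\Lambda\subset M$ be the framed attaching link of the 2--handles and $\Lambda'\subset M'$ their belt link. The flow identifies the exteriors of $\Lambda$ and $\Lambda'$, and we call this common exterior $E$. Then
\[
X=X_-\cup\big(E\times[3/2,5/2]\big)\cup H\cup X_+,
\]
where $H$ consists of one 4--ball around each critical point of index 2. The manifolds $M$, $M'$ and $E$ are connected. When $(M,\Lambda)$ is drawn as a Kirby diagram, isotopy in $E$ includes slides over dotted circles.

A lid is \emph{level} if it lies in a level set of $h$, misses the critical points, and $\Sigma^\circ$ leaves it in the upward direction.

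\begin{definition}
A \emph{floor} is a singular surface $F$ in $X_-$ that misses the critical points of $h$, has level lids, and is such that every critical point of $h|_{F^\circ}$ is a nondegenerate minimum. A \emph{ceiling} is a nonsingular surface in $X_+$ that misses the critical points of $h$ and on which every critical point of $h$ is a nondegenerate maximum.
\end{definition}

Thus a floor is a movie of links that starts in $\partial X$ and in which only isotopies and births occur. An isotopy of $F\cap M$ in $M$ extends over a collar to an isotopy through floors. We say that it \emph{drags} the floor, and similarly for ceilings.

A \emph{band} on a link $L$ is an embedded square meeting $L$ exactly in two opposite sides, its \emph{feet}. Surgery along a family $B$ of disjoint bands replaces the feet by the other sides and gives a link $L_B$.

\begin{definition}
A \emph{band diagram} $\D=(L,B,F_-,F_+)$ consists of a link $L$ with disjoint bands $B$ in the interior of $E$, a floor $F_-$ with $F_-\cap M=L$, and a ceiling $F_+$ with $\partial F_+=L_B$. It describes the singular surface
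\[
\Sigma(\D)=F_-\cup\big(L\times[3/2,2]\big)\cup\big(B\times\{2\}\big)\cup\big(L_B\times[2,5/2]\big)\cup F_+ .
\]
An \emph{isotopy} of band diagrams is a smooth family of band diagrams with $F_-\cap\partial X$ fixed. We call $L$ the \emph{bottom link} and $L_B$ the \emph{top link}.
\end{definition}

\subsection{Band moves}

The following bookkeeping makes the moves symmetric in time. Give each band a sign, and call the result of surgery on the negative bands the \emph{middle link}. Every square is a band on the middle link, the negative ones with the roles of their sides exchanged. Surgery on the middle link along the negative bands gives the bottom link, and surgery along the positive bands gives the top link. Changing a sign, which we call \emph{flipping} the band, does not change the diagram. We think of each band as a thin ribbon along its \emph{core}, an arc joining its two feet on the middle link.

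An isotopy in $M$ of the negative bands, keeping their feet on the middle link, induces an isotopy of the bottom link and so drags the floor. It does not affect the top link. In the same way an isotopy of the positive bands in $M'$ drags the ceiling.

\begin{definition}\label{def:moves}
The \emph{band moves} are the following operations and their inverses, for any choice of signs.
\begin{enumerate}[(1)]
\item \emph{Cup.} Take a disk disjoint from the link and the bands, and add its boundary to the middle link. Join this circle to the rest of the link by a positive band that meets the disk only in its foot. Add a copy of the disk to the floor, just below $M$. The top link changes by an isotopy, which drags the ceiling.
\item \emph{Cap.} Do the same with a negative band, adding the disk to the ceiling.
\item \emph{Band slide.} A foot of a positive band passes a foot of a negative band on the middle link.
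\item \emph{Band swim.} The core of a positive band crosses the core of a negative band.
\item \emph{2--handle slide.} A positive band is isotoped in $M'$ so that its core crosses $\Lambda'$ once.
\item \emph{2--handle swim.} A negative band is isotoped in $M$ so that its core crosses $\Lambda$ once.
\end{enumerate}
In (3)--(6) the moving band drags the floor or the ceiling. In (3) and (4) either band may be regarded as the moving one, and the results are isotopic.
\end{definition}

These are the moves of \cite{HKM20}. To see this, flip the negative band $b$. In (3) a foot of the other band then runs along a side of $b$. In (4) the other band passes lengthwise through $b$, and in (6) a strand of $\Lambda$ does. Flipping the new band in a cup or cap gives a \emph{trivial band}, one whose core is parallel to a short arc of the link. So a cup adds a trivial negative band and a cap adds a trivial positive band.

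\begin{lemma}\label{lem:easy}
Band moves preserve the isotopy class of $\Sigma(\D)$.
\end{lemma}

\begin{proof}
Isotope $\Sigma(\D)$ vertically so that the negative bands lie just below $M$ and the positive bands just above $M'$, with the middle link vertical in between. An isotopy of the negative bands in $M$ now gives an isotopy rel boundary of the part of the surface in $X_-$, and likewise for the positive bands and $X_+$. This accounts for (3)--(6). In (1) and (2), move the new disk to the level of the new band. Together they form the trace of an isotopy of an arc of the link, so they can be cancelled.
\end{proof}

\section{Existence and uniqueness of band diagrams}\label{sec:unique}

\subsection{Generic surfaces}

\begin{definition}
A singular surface is \emph{generic} if
\begin{enumerate}
\item it misses $H$ and the critical points of $h$, and its lids are level;
\item $h|_{\Sigma^\circ}$ is Morse, and the heights of its critical points and of the lids are distinct from one another and from $0,1,3,4$.
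\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cerf}
Every singular surface is isotopic to a generic one. Isotopic generic surfaces are joined by an isotopy $\Sigma_s$ that satisfies \textup{(i)} for all $s$ and \textup{(ii)} for all but finitely many $s$. At each exceptional $s$ either exactly two of the heights listed in \textup{(ii)} coincide, or $h|_{\Sigma_s^\circ}$ has one birth--death point, at a height different from all the others.
\end{lemma}

\begin{proof}
We treat the isotopy, since the first assertion is the same argument without a parameter. Shrink the lids in the middle of the isotopy. By general position a path of surfaces and small lids misses the critical points of $h$. Pushing radially away from the critical points of index 2 makes it miss $H$. Let $X'$ be the complement of $H$ and of the critical points.

Each lid is cooriented by $\Sigma^\circ$. The space of embeddings of $n$ disjoint cooriented 3--balls in the interior of $X'$ is weakly equivalent to a bundle with fibre $O(4)^n$ over the configuration space of $n$ points. The level embeddings correspond to a subbundle with fibre $O(3)^n$. As $(O(4),O(3))$ is 2--connected, the path of lids is homotopic rel endpoints to a path of level lids. Restricting ambient isotopies to the lids is a fibration \cite{Pa}, so we can change the whole isotopy accordingly, keeping its endpoints.

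Now $h|_{\Sigma_s^\circ}$ has no critical points near the lids or near $\partial X$. Since $h$ is a submersion on $X'$, small vertical displacements realize any small perturbation of the functions $h|_{\Sigma_s^\circ}$ there and of the heights of the lids. The lemma follows from Cerf's description of generic paths of functions \cite{Ce70}.
\end{proof}

Near a critical point or a birth--death point there are coordinates $(x,y,z,h)$ in which $\Sigma^\circ=\{z=0,\ h=f(x,y)\}$. Up to an additive constant,
\begin{equation}\label{eq:models}
f=\pm x^2\pm y^2\qquad\text{or}\qquad f=x^3-sx\pm y^2 .
\end{equation}

Put $W_-=X_-\cup(M\times[3/2,5/2])$ and $W_+=(M'\times[3/2,5/2])\cup X_+$, with the evident height functions. Because a generic surface misses $H$, its part below height $5/2$ lies in $W_-$ and its part above height $3/2$ lies in $W_+$. The function $h$ on $W_-$ and the function $-h$ on $W_+$ have critical points of index 0 and 1 only. We describe a construction in $W_-$ and apply it upside down in $W_+$.

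\subsection{States}

As we sweep upwards we postpone the saddles and the maxima. A postponed saddle is remembered as a band, and a postponed maximum as a ball around the circle that it would have closed off.

\begin{definition}
Let $L$ be a link in a regular level $N=h^{-1}(t)$ of $W_-$. A \emph{lower state} on $L$ consists of the following.
\begin{enumerate}
\item A finite family $G$ of disjoint 3--balls in $N\setminus L$, the \emph{ghosts}, each containing a link. Let $K(G)$ be the union of these links. A ghost is either \emph{singular} or \emph{smooth}. A smooth ghost contains an unknot and a chosen spanning disk.
\item A family $B$ of disjoint bands on $L\cup K(G)$, regarded as negative. They may run through the ghosts and their disks.
\item A floor $F$ in $h^{-1}[-1,t]$ that meets $N$ in $(L\cup K(G))_B$.
\end{enumerate}
The \emph{figure} of the state is the union of its ghosts and bands. An \emph{isotopy} of states is a smooth family of states on $L$ with $F\cap\partial X$ fixed. \emph{Upper states} are defined upside down in $W_+$, with positive bands and a ceiling. Singular ghosts will occur only in upper states.
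\end{definition}

To \emph{close} a ghost is to end its link, using the ghost as a lid if it is singular, and using the spanning disk as an extremum if it is smooth. The \emph{realization} of a lower state is the surface in $h^{-1}[-1,t]$ obtained by pushing $F$ slightly down, inserting the bands above it, and then closing the ghosts. It meets $N$ in $L$. Isotopic states have realizations that are isotopic rel boundary.

Two lower states are \emph{equivalent} if they are related by isotopies and by the following operations and their inverses.
\begin{enumerate}[(S1)]
\item A cup: add a trivial band, and a small disk to the floor just below $N$.
\item A cap: add a smooth ghost disjoint from the figure, and a band that joins its circle to the rest of the link and meets its disk only in a foot.
\item A slide or swim: flip a band $b$, let another band slide or swim past it, and flip $b$ back. The other band is the one that moves, so $L$, $G$ and $b$ are unchanged.
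\item A \emph{pass}: shrink a ghost and push it along an arc that misses $L$ and the links of the other ghosts and ends outside the other ghosts. The bands and the floor are dragged along, and the other ghosts stay in place.
\end{enumerate}

An \emph{obstacle} is a union $T$ of disjoint balls that miss $L$, disjoint bands attached to $L$ or to links in these balls, and circles missing all of the above. A state \emph{avoids} $T$ if its figure is disjoint from $T$.

\begin{lemma}\label{lem:gp}
Let $T$ be an obstacle.
\begin{enumerate}
\item Every state is isotopic to one that avoids $T$.
\item Two isotopic states that avoid $T$ are related by isotopies avoiding $T$ and finitely many \emph{crossings}. In a crossing, the core of a band of the state crosses a circle of $T$ or the core of a band of $T$, or one of its feet passes a foot of a band of $T$.
\item Two states that differ by one of \textup{(S1)--(S4)} are isotopic to states that avoid $T$ and differ by the same operation, performed away from $T$.
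\end{enumerate}
\end{lemma}

\begin{proof}
Shrink the ghosts, carrying along whatever lies in them, and make the bands thin. Do the same to $T$ by an ambient isotopy preserving $L$, or equivalently apply the inverse isotopy to the state. The floor is dragged throughout. We are reduced to general position for points, arcs and circles in a 3--manifold, where some arcs end on the 1--manifold $L$.

Two generic collections of this kind are disjoint, which gives (i). In a generic path, points meet nothing. An arc meets an arc or circle only at isolated times, either by a transverse crossing of interior points or by a coincidence of endpoints on $L$. This gives (ii).

After an isotopy, each operation takes place in an arbitrarily thin neighbourhood of a graph. The graph is a point for (S1), the shrunken new ghost and the new core for (S2), the core of $b$ for (S3), and the arc for (S4). Including it in the general position argument gives (iii).
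\end{proof}

A figure can also be pushed out of a regular neighbourhood, relative to $L$, of any band or point that it misses. We use this without further mention.

\subsection{Sweeping through a surface}

Let $\Sigma$ be generic and let $L_t$ be its cross-section at height $t$. A height is \emph{critical} if it is the height of a lid or a critical value of $h|_{W_-}$ or of $h|_{\Sigma^\circ}$. For $t$ not critical, let $\Ss_t$ be the set of equivalence classes of lower states on $L_t$.

Over an interval without critical heights, the levels and their links form a bundle of pairs. A trivialization carries states upwards, the floor being extended by the trace of its boundary. The resulting identification of the sets $\Ss_t$ does not depend on the trivialization.

Near a critical height $c$ the same is true outside a ball or union of balls $\omega$, the \emph{support} of the event at height $c$. By \eqref{eq:models} the picture in $\omega$ is standard, and it is determined by $\Sigma$ up to isotopy. We carry a class from height $c-\eps$ to height $c+\eps$ by the following rules.
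\begin{enumerate}[(E1)]
\item \emph{Ambient handles}, for $c=0$ or $1$. Here $\omega$ is the attaching region, which misses $L_{c-\eps}$. Choose a state avoiding $\omega$ and carry it across.
\item \emph{Birth}, at a minimum or a lid. Here $\omega$ misses $L_{c-\eps}$. Choose a state avoiding $\omega$, carry it across, and add the new piece of $\Sigma$ to the floor.
\item \emph{Saddle.} Here $\omega$ is a neighbourhood of a band $b$ on $L_{c-\eps}$ whose surgery gives $L_{c+\eps}$. Choose a state avoiding $\omega$, carry it across, and add the square $b$ as a negative band on $L_{c+\eps}$.
\item \emph{Death}, at a maximum. Here $\omega$ meets $L_{c-\eps}$ exactly in the link that disappears. Choose a state whose \emph{ghosts} miss $\omega$, carry it across together with that link, and add $\omega$ as a new ghost.
\end{enumerate}
In (E3) and (E4) the link $(L\cup K(G))_B$ is unchanged, so the floor is simply prolonged. For upper states the same rules apply with the direction reversed. A maximum is then a birth, a minimum is a death, and a lid is a death producing a singular ghost.

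\begin{lemma}\label{lem:events}
Each rule gives a well-defined map $\Ss_{c-\eps}\to\Ss_{c+\eps}$. The maps for two events with disjoint supports at the same height commute.
\end{lemma}

\begin{proof}
For (E1)--(E3), apply Lemma~\ref{lem:gp} with $T=\omega$ or $T=b$. An isotopy avoiding $T$ gives an isotopy of the new states. Crossings occur only in (E3), where they are by definition the operation (S3) for the new band. An operation performed away from $T$ is carried to the same operation. For (S1) this uses the fact that the small disk can be raised above height $c$ through floors, since it lies away from $\omega$.

In (E4) a suitable state exists because the ghosts can be shrunk and moved out of $\omega$ in the complement of the link. Consider an isotopy between two suitable states. We may deform it, rel endpoints, into a sequence of isotopies in which the ghosts stay outside $\omega$ and pushes of one small ghost at a time along an arc missing the link and the other ghosts. These give isotopies and passes of the new states. The operations (S1) and (S3) do not involve the position of the ghosts. In (S2) and (S4) we can place the new ghost, or the ends of the arc, outside $\omega$. So each operation is again carried to itself.

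For two events, choose one state that is suitable for both supports. Each rule changes the state only inside its own support, so the state remains suitable for the other rule. The two orders give the same ghosts and bands. The floors differ only in the heights of pieces with disjoint supports, and so are isotopic through floors.
\end{proof}

Just above the bottom of $W_-$, take the state with no ghosts and no bands whose floor is the part of $\Sigma$ below that height. Applying the rules in turn gives a class $\sigma_-(\Sigma,t)\in\Ss_t$. Starting from the top of $W_+$ gives a class $\sigma_+(\Sigma,t)$ of upper states.

\begin{lemma}\label{lem:realize}
The class $\sigma_-(\Sigma,t)$ contains a state whose realization is isotopic rel boundary, in $W_-\cap h^{-1}[-1,t]$, to the part of $\Sigma$ below height $t$. The same holds upside down for $\sigma_+$.
\end{lemma}

\begin{proof}
Induct on the events. A state can be made suitable for the next event by an isotopy, which preserves its realization. In (E1)--(E3) the figure misses $\omega$, so the bands and the closed ghosts of the realization can be lifted vertically past the event. The event is then part of the floor, or is one more band. In (E4) the closed ghosts can be lifted to the level of the event, where $\omega$ is one more closed ghost. In each case we obtain the realization of the new state.
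\end{proof}

\subsection{Assembling a diagram}

Let $t\in(3/2,5/2)$ be a noncritical height, so that $L=L_t\subset E$. By rescaling collars, identify the part of $W_-$ below $t$ with $X_-$, and the part of $W_+$ above $t$ with $X_+$. Since $\Sigma$ misses $H$, the corresponding vertical compression of $\Sigma$ is an isotopy in $X$.

By Lemma~\ref{lem:gp} we can choose $(G_-,B_-,F_-)\in\sigma_-(\Sigma,t)$ and $(G_+,B_+,F_+)\in\sigma_+(\Sigma,t)$ whose figures lie in $E$ and are disjoint from each other. We assemble them into a diagram as follows.
\begin{itemize}
\item[$\circ$] The middle link is $L\cup K(G_-)\cup K(G_+)$, with negative bands $B_-$ and positive bands $B_+$.
\item[$\circ$] The floor is $F_-$ together with the ghosts $G_+$, closed just below $M$.
\item[$\circ$] The ceiling is $F_+$ together with the ghosts $G_-$, closed just above $M'$.
\end{itemize}
This makes sense because the balls $G_+$ miss $F_-\cap M$ and the balls $G_-$ miss $\partial F_+$. The order in which the ghosts are closed does not affect the isotopy class of the diagram.

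\begin{proposition}\label{prop:assemble}
Up to isotopy and band moves, this diagram depends only on $\Sigma$. Denote its class by $\D(\Sigma)$. The diagrams in this class describe $\Sigma$. If $\Sigma$ is a generic smoothing of $\Sigma(\D)$, then $\D\in\D(\Sigma)$.
\end{proposition}

\begin{proof}
\emph{Independence of the states.} By symmetry it suffices to fix the upper state and vary the lower one. Apply Lemma~\ref{lem:gp} with $T$ the union of $\Lambda$ and the upper figure. An isotopy avoiding $T$ is an isotopy of diagrams. A crossing is a 2--handle swim, a band swim or a band slide. Performed away from $T$, the operations (S1)--(S3) are cups, caps, slides and swims. For a pass, close the travelling ghost at a lower height than the other ghosts of $G_-$. Its link has then ended before the other ghosts are closed, so the pass is an isotopy through ceilings. Hence it is an isotopy of diagrams.

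\emph{Independence of $t$.} Let $t$ cross a critical height $c$ at which $\Sigma$ has a saddle, a minimum or a lid. The case of a maximum is symmetric. Choose an upper state at $c+\eps$ with figure in $E$, and carry it down to $c-\eps$. Then choose a lower state at $c-\eps$ that avoids $\Lambda$, the support $\omega$ and the new upper figure, and carry it up to $c+\eps$.

For a saddle, the diagrams assembled at the two heights differ by flipping the corresponding band. For a minimum or a lid, they have the same link and bands. The piece of floor in $\omega$ comes from a ghost of $G_+$ in one diagram and from $F_-$ in the other, so the diagrams are isotopic.

\emph{The surface described.} By Lemma~\ref{lem:realize}, for suitable states $\Sigma$ is isotopic to the union of the two realizations. From bottom to top this union consists of $F_-$, the bands $B_-$, the closed ghosts $G_-$, the closed ghosts $G_+$, the bands $B_+$, and $F_+$. As the figures are disjoint, we can lift $G_-$ past $G_+$ and $B_+$, and lower $G_+$ past $B_-$. The result is the surface described by the assembled diagram. Lemma~\ref{lem:easy} extends this to the whole class.

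Finally, let $\D=(L,B,F_-,F_+)$. Make $\Sigma(\D)$ generic by perturbing the floor and ceiling and turning the bands into saddles near height 2. Take $t=7/4$. The lower sweep meets only (E1) and (E2), and gives the state with floor $F_-$ and empty figure. The upper sweep gives the ceiling $F_+$ and then the bands $B$. These assemble to $\D$.
\end{proof}

\subsection{Conclusion: uniqueness up to six moves}

\begin{theorem}\label{thm:six}
Every singular surface is isotopic to $\Sigma(\D)$ for some band diagram $\D$. Two diagrams describe isotopic surfaces if and only if they are related by isotopy and the six band moves.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:cerf} and Proposition~\ref{prop:assemble}, and the ``if'' direction is Lemma~\ref{lem:easy}. For the converse, by Proposition~\ref{prop:assemble} it suffices to show that $\D(\Sigma_s)$ is constant along an isotopy as in Lemma~\ref{lem:cerf}.

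Near a generic parameter, the trivializations, supports and states can be chosen to vary continuously with $s$. So $\D(\Sigma_s)$ is locally constant there.

At an exceptional parameter, let $c$ be the exceptional height. Choose a height $t\in(3/2,5/2)$, different from $c$, that is noncritical for all nearby $s$. Only one sweep meets height $c$, and by symmetry we assume that it is the lower one. If two heights coincide, the two events have disjoint supports, and they commute by Lemma~\ref{lem:events}.

At a birth--death point, choose the incoming state to avoid a small ball containing the second model in \eqref{eq:models}. For $s<0$ the state crosses this ball unchanged. For $s>0$ and the sign $+y^2$, a small circle is born and then merged with the link by a saddle. By (E2) and (E3) the state changes by (S1). For $s>0$ and the sign $-y^2$, a saddle splits off a small circle, which then dies. By (E3) and (E4) the state changes by (S2).

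In every case the class just above height $c$ is the same on both sides of the exceptional parameter. By Lemma~\ref{lem:events} so is $\sigma_-(\Sigma_s,t)$, and hence so is $\D(\Sigma_s)$.
\end{proof}

\section{A minimal set of moves}\label{sec:minimal}

\subsection{Removing the band swim}

The next proposition writes a swim as a commutator of the two 2--handle moves. It is a geometric form of the identity $e_{13}=[e_{12},e_{23}]$ for elementary matrices.

\begin{proposition}\label{prop:swim}
If $\Lambda\neq\emptyset$, every band swim is a composition of isotopies, two 2--handle slides and two 2--handle swims.
\end{proposition}

\begin{proof}
Let $a$ be the positive band and $b$ the negative band, and consider the moment at which their cores cross. Choose a torus $U\subset\partial E$ with a collar $U\times[0,2]$, where $U\times\{0\}=U$. On $U$ let $m$ be a meridian of $\Lambda$ and $\ell$ a meridian of $\Lambda'$, meeting once, at a point $x$. Let $\alpha\subset\ell$ and $\beta\subset m$ be short arcs around $x$.

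Since $E$ is connected, we can carry a neighbourhood of the crossing into the collar by an isotopy. We arrange that the link and the cores meet $U\times[0,1]$ only in the arcs $\alpha\times\{1\}\subset a$ and $\beta\times\{1\}\subset b$. The two sides of the swim are the diagram $\D_1$, in which $\alpha$ is pushed slightly above $U\times\{1\}$, and the diagram $\D_2$, in which $\beta$ is.

Let $\Delta\subset M$ be the union of $m\times[0,1]$ and a meridian disk of $\Lambda$. Let $\Delta'\subset M'$ be the union of $\ell\times[0,1]$ and a meridian disk of $\Lambda'$. Isotoping $b$ across $\Delta$ replaces $\beta$ by $m\setminus\beta$ and gives a band $b'$. Isotoping $a$ across $\Delta'$ replaces $\alpha$ by $\ell\setminus\alpha$ and gives a band $a'$. Because $\ell\cap m=\{x\}$, the band $a'$ misses $\Delta$, the band $b'$ misses $\Delta'$, and $a'$ misses $b'$.

In $\D_1$ the band $a$ misses $\Delta$. So we can replace $b$ by $b'$ with a 2--handle swim, and then $a$ by $a'$ with a 2--handle slide. In $\D_2$ the band $b$ misses $\Delta'$, so we can make the same two replacements in the other order. Along both routes $a$ sweeps across $\Delta'$ and $b$ sweeps across $\Delta$. The twisting of the bands, the floor and the ceiling therefore agree at the end, up to isotopy, and both routes reach the same diagram.
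\end{proof}

\begin{theorem}\label{thm:main}
Every singular surface in $X$ is described by a band diagram. Two band diagrams describe surfaces that are isotopic rel boundary if and only if they are related by isotopy and the moves in $\M(h)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:six}. If $\Lambda=\emptyset$ there are no 2--handle moves. Otherwise Proposition~\ref{prop:swim} removes the band swim.
\end{proof}

\begin{remark}\label{rem:hkm}
The proof of Proposition~\ref{prop:swim} takes place near the crossing and near $U$, so it is unaffected by marked vertices elsewhere on the link. The band swim may therefore be deleted from the main theorems of \cite{HKM20} and \cite{HKM25}, for the diagrams used in those papers, whenever the Kirby diagram has a 2--handle.
\end{remark}

\subsection{Independence of the remaining moves}

For embedded surfaces in $\R^4$, independence of the four moves is due to Jab\l onowski \cite{J20}. We need invariants that work for every $X$ and every $\Sigma$, and we begin with a lemma.

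\begin{lemma}\label{lem:knot}
Let $\Lambda$ be a nonempty framed link in a closed connected 3--manifold $N$. Some knot $C\subset N\setminus\Lambda$ bounds an embedded disk in $N$ but not in $N\setminus\Lambda$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a component of $\Lambda$. If its meridian is essential in $N\setminus\Lambda$, take $C$ to be the meridian. Otherwise Dehn's lemma gives a sphere meeting $\lambda$ once, so $\pi_1N=\Gamma*\langle x\rangle$ with $x=[\lambda]$.

For a small unknot $C_0$ with meridian $m$ we have $\pi_1(N\setminus C_0)=\Gamma*\langle x\rangle*\langle m\rangle$. Two finger moves across $C_0$ isotope $\lambda$ in $N$ to a knot representing $(xmx^{-1})m^{-1}x$. Let $C$ be the preimage of $C_0$ under the ambient isotopy, perturbed to miss $\Lambda$. Then
\[
\pi_1(N\setminus C)/\langle\!\langle\lambda\rangle\!\rangle\cong\Gamma*\langle x,m\mid mxm^{-1}=x^2\rangle .
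\]
If $C$ bounded a disk missing $\lambda$, this quotient would be $\Gamma*\Z$. But $\langle x,m\mid mxm^{-1}=x^2\rangle$ has 12 homomorphisms to the symmetric group $S_3$, while $\Z$ has 6. Since $\Gamma$ is finitely generated, the two free products are not isomorphic.
\end{proof}

\begin{theorem}\label{thm:minimal}
Let $\Sigma$ be a nonempty singular surface in $X$, and delete one member of $\M(h)$ from the six band moves. Under isotopy and the remaining five moves, the band diagrams of $\Sigma$ fall into infinitely many classes.
\end{theorem}

\begin{proof}
For each member of $\M(h)$ we give a number that is preserved by isotopy and the other five moves, and is unbounded on diagrams of $\Sigma$. The link of any such diagram is nonempty, so cups and caps can always be performed.

{\bf 1. Cup and cap.} Only cups change the number of components of the bottom link, and they make it arbitrarily large. For caps use the top link.

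{\bf 2. Band slide.} Form the abstract graph whose vertices are the components of the bottom link and whose edges are the bands. Count the edges that are neither loops nor bridges. A cup adds a pendant edge, a cap adds a loop, and moves (4)--(6) do not change the graph. So the count is preserved.

To make it large, use $k$ cups to attach a path of length $k$ to a vertex, and add a loop at that vertex by a cap. Sliding one foot of the loop along the path produces a cycle of length $k+1$.

{\bf 3. 2--handle swim, when $\Lambda\ne\emptyset$.} Count the components of the bottom link that do not bound an embedded disk in $E$, each component being considered on its own. A cup adds a component that bounds a disk. Moves (2)--(5) change the bottom link only by isotopy in $E$. So the count is preserved.

To increase it, add a new circle $O$ by a cup. The knot $C$ of Lemma~\ref{lem:knot} is obtained from $O$ by isotopies in $E$ and crossing changes with $\Lambda$. Each crossing change is guided by an arc, which we may take to miss the link and the bands except at its end. With all existing bands positive, add a trivial negative band on $O$ by a cup, push a finger of it along the arc, and perform a 2--handle swim. This makes the desired crossing change on $O$, adds one component to the bottom link, and leaves the other components alone. In the end $O$ has become $C$, and the count has gone up.

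{\bf 4. 2--handle slide, when $\Lambda\ne\emptyset$.} Apply case 3 upside down, to the top link and $(M',\Lambda')$.

{\bf 5. Band swim, when $\Lambda=\emptyset$.} Put
\[
c(\D)=6^{-|B|}\,\big|\operatorname{Hom}\big(\pi_1(M\setminus(L\cup B)),S_3\big)\big| .
\]
A slide preserves the regular neighbourhood of $L\cup B$ up to isotopy. A cup or cap adds one trivial band, and hence adds a free factor $\Z$ to the group. So $c$ is preserved.

Add a trivial positive band and a trivial negative band on disjoint short arcs of the middle link, inside a small ball. Their cores and these arcs form a two-component unlink. Any crossing change between its components is realized by a swim, because the ends of a guiding arc can be slid onto the cores and its interior moved off the link and bands.

The pretzel link $P(3,\dots,3)$ with $2k$ columns has two components, and its standard diagram has no self-crossings. It can therefore be reached from the unlink by such crossing changes. It has $3^{2k}$ Fox 3--colourings, since the $2k$ arcs joining the tops of the columns may be coloured freely. For the resulting diagram, $\pi_1(M\setminus(L\cup B))$ surjects onto the group of this link. So it has at least $3^{2k}$ homomorphisms to $S_3$, while the number of bands does not depend on $k$.
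\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{Closed manifolds}

When $X$ is closed, $X_-$ and $X_+$ are 1--handlebodies. Call a singular surface \emph{reduced} if the link of each singular point is nonsplit and is not the unknot. By a \emph{split union} in $M$ we mean a union of links lying in disjoint balls.

The following proposition generalizes the uniqueness of trivial disk systems (see \cite{MZ}, and \cite{KaKa,KKKL} for Hopf links in $\R^3$). We adapt the familiar sphere-system proof of the theorem of Laudenbach and Po\'enaru \cite{LP}.

\begin{proposition}\label{prop:forget}
Let $X$ be closed. A link $L\subset M$ bounds a reduced floor if and only if it is a split union of nonsplit links, and the floor is then unique up to isotopy rel boundary. A link in $M'$ bounds a ceiling if and only if it is an unlink, and the ceiling is then unique up to isotopy rel boundary.
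\end{proposition}

\begin{proof}
The statement about ceilings is a special case of the one about floors, turned upside down. A split union bounds the floor obtained by closing its balls.

Conversely, let $F$ be a reduced floor bounded by $L$. Turn each minimum into a singular point whose link is the unknot. By Lemma~\ref{lem:filling} this can be undone uniquely. Passing a lid changes the sublevel pair by a boundary connected sum with a 4--ball containing a cone. So $(X_-,F)$ is obtained from disjoint 4--balls, each empty or containing one cone, by attaching 1--handles away from $F$. In particular $L$ is a split union of nonsplit links.

Call a finite family $\mathcal{A}$ of disjoint spheres in $M\setminus L$ \emph{complete} if surgery on it turns $M$ into a union of 3--spheres, each of which meets $L$ in a nonsplit or empty link. Build a pair $Z(\mathcal{A})$ from $(M,L)\times I$ by attaching 3--handles along $\mathcal{A}$ and filling in the resulting 3--spheres with 4--balls. A ball is declared singular if its boundary meets $L$. Every diffeomorphism of $S^3$ extends over $B^4$ \cite{Ce68}, so $Z(\mathcal{A})$ is well defined up to diffeomorphism rel $M$. The belt spheres of the 1--handles above form a complete family, for which $Z(\mathcal{A})\cong(X_-,F)$.

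We claim that $Z(\mathcal{A})$ does not depend on $\mathcal{A}$. Add to $\mathcal{A}$ one more disjoint sphere. After surgery on $\mathcal{A}$ it bounds a ball missing $L$, by irreducibility. So the larger family is complete, and the new 3--handle cancels the new empty 4--ball. This proves the claim for two disjoint families.

In general let $\mathcal{A}$ and $\mathcal{A}'$ be transverse. Compress a sphere $S\in\mathcal{A}$ along an innermost disk of $\mathcal{A}'$, obtaining spheres $S_1,S_2$ disjoint from $\mathcal{A}$. The family $\mathcal{A}\cup\{S_1,S_2\}$ is complete. It remains complete when $S$ is removed, because $S,S_1,S_2$ cobound a thrice-punctured 3--sphere that misses $L$. The new family gives the same $Z$ and meets $\mathcal{A}'$ in fewer circles. The claim follows by induction.

Thus two reduced floors bounded by $L$ are related by a diffeomorphism of $X_-$ that is the identity on $M$. By Lemma~\ref{lem:collar} they are isotopic.
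\end{proof}

\begin{corollary}\label{cor:closed}
Let $X$ be closed. Isotopy classes of reduced singular surfaces in $X$ correspond bijectively to banded links $(L,B)$ in $E$ such that $L$ is a split union of nonsplit links in $M$ and $L_B$ is an unlink in $M'$, modulo isotopy in $E$ and the moves $\M(h)$. The self-transverse immersed surfaces correspond to those for which $L$ is a split union of unknots and Hopf links.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:forget}, such a banded link extends to a diagram with reduced floor, and the surface described is well defined up to isotopy. Moves on banded links lift to moves on diagrams, so they preserve this surface. Every reduced surface arises in this way, by Theorem~\ref{thm:main}. If two banded links give isotopic surfaces, apply Theorem~\ref{thm:main} and forget the floors and ceilings, noting that moves do not change the links of the singular points. The last assertion follows from Lemma~\ref{lem:filling}.
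\end{proof}

\subsection{H--admissible marked graph diagrams}

Take $X=S^4$ with the standard height function. Marked graph diagrams are planar pictures of banded links. Yoshikawa's moves realize isotopy of banded links and the moves (1)--(4), by local arguments that do not depend on the types of the top and bottom links \cite{Sw,KK}.

Following \cite{KKKL}, a diagram is \emph{H--admissible} if its bottom and top links are both split unions of unknots and Hopf links. It presents an immersed surface-link, with a double point below or above for each Hopf link.

In terms of bands, the move $\Omega_{10}$ of \cite{KKKL} is as follows. Draw two strands that cross once, and beside the crossing draw a standard Hopf link, split from them. Join its components to the two strands by short parallel bands, so that surgery on both bands reverses the crossing. (The surgered strands cross three times, and the first two crossings cancel.) Depending on the direction of time, this picture performs a crossing change with the Hopf link in the top link or in the bottom link. The move $\Omega_{10}$ exchanges the two pictures that perform the same crossing change. A marked vertex of \cite{HKM25} is also a crossing change, and replacing it by the second picture converts the diagrams of that paper into those of Corollary~\ref{cor:closed}.

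\begin{theorem}\label{thm:kkkl}
Two H--admissible marked graph diagrams present isotopic immersed surface-links if and only if they are related by Yoshikawa moves and $\Omega_{10}$.
\end{theorem}

\begin{proof}
That the moves preserve the surface is proved in \cite{KKKL}. For the converse, by Corollary~\ref{cor:closed} it suffices to show that they can remove a Hopf link $P$ from the top link.

Make all bands negative, so that the middle link is the top link, and draw $P$ in the standard way inside a splitting ball. Apply two caps, joining the components of $P$ by short parallel bands $c_1,c_2$ to two new circles. Draw these circles overlapping, with one lying entirely over the other. By general position the old bands may be assumed to miss $c_1$, $c_2$ and the two new disks. For the right choice of which circle lies on top, there is a ball $R$ in which $P$, the bands $c_1,c_2$ and one crossing of the new circles form one side of $\Omega_{10}$. The only difficulty is that the old bands may meet $R$.

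Flip $c_1$ and $c_2$. The middle link now meets $R$ in a trivial two-string tangle, so $R$ is a regular neighbourhood of an arc joining two of its strands. Hence the old bands can be isotoped out of $R$, keeping their feet on the middle link. They are negative and $c_1,c_2$ are positive, so by the argument of Lemma~\ref{lem:gp}(ii) this isotopy is a sequence of isotopies of the diagram, slides and swims.

Now apply $\Omega_{10}$ in $R$. The top link loses $P$, and the bottom link gains a split Hopf link. The diagram is still H--admissible and has one Hopf link fewer on top.
\end{proof}

\end{document}
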